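\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\from}{\colon\thinspace}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bd}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\hg}{\hat g}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\hull}{hull}

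\begin{document}

\title[Volume of periodic free factors]{Bounding the volume of periodic free factors\\ with an exponent linear in the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an outer automorphism $\phi$ of a free group of rank $n$ is either fully irreducible or has a periodic proper free factor of volume at most $48n^3\ell(\phi)^{7n-7}$, where $\ell(\phi)$ is the length of the longest image of a basis element. This removes the exceptional case from a theorem of Clay, Mangahas and Pettet and replaces an exponent larger than $3^{n^2}$ by a linear one. Examples show that the exponent must grow linearly with $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a free group of finite rank $n\geq 2$ and let $\phi\in\Out(F)$. A free factor $A$ of $F$ is \emph{proper} if $1\neq A\neq F$. It is \emph{$\phi$--periodic} if $\phi^p$ fixes its conjugacy class for some $p\geq 1$, and the least such $p$ is its \emph{period}. One calls $\phi$ \emph{fully irreducible} if it has no periodic proper free factor. These elements take the place in $\Out(F)$ that pseudo-Anosov elements have in a mapping class group. A periodic proper free factor certifies that $\phi$ is not fully irreducible, and it is natural to ask how large the smallest such certificate can be.

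For surfaces, Koberda and Mangahas \cite{KM} bounded the length of a reduction system by an exponential function of the word length of the mapping class. Clay, Mangahas and Pettet \cite{CMP} proved an analogue for $\Out(F)$, measuring a free factor by the number of edges in its Stallings core. Their theorem has two limitations. It gives no bound when $\phi$ has a periodic free factor of rank one. And where it applies, the bound is a polynomial in the size of $\phi^{\pm1}$ whose degree exceeds $3^{n^2}$.

Full irreducibility can also be decided by other means. The first algorithm is due to Kapovich \cite{Kap14}, and another to Feighn and Handel \cite{FH18}. Kapovich \cite{Kap19}, with an appendix by Bell, later obtained a running time that is polynomial in the size of $\phi$ for fixed $n$. Francaviglia and Martino \cite{FM} detect irreducibility using level sets of the displacement function on Outer space. To our knowledge, the volume bound of \cite{CMP} has not been improved in the literature.

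In this article we remove both limitations. We bound the volume of a periodic proper free factor for every $\phi$ that has one, by a polynomial in the size of $\phi$ whose degree is linear in $n$. We also show that linear growth of the degree cannot be avoided.

\section{Statement of Results}\label{sec:results}

Fix a basis $\calX$ of $F$, and let $T$ be the corresponding Cayley tree, with edges of length one. A nontrivial finitely generated subgroup $A\leq F$ has a minimal invariant subtree $T_A\subset T$. The quotient $T_A/A$ is the \emph{Stallings core} of $A$ \cite{Sta}, and its number of edges is the \emph{volume} $\|A\|$. We measure the size of $\phi\in\Out(F)$ by
\[
\ell(\phi)=\min_{\Phi\in\phi}\ \max_{x\in\calX}|\Phi(x)|_\calX .
\]
This function is submultiplicative. For a finite generating set $\calS$ of $\Out(F)$, write $|\phi|_\calS$ for word length and $\lambda(\calS)$ for the maximum of $\ell(\psi^{\pm1})$ over $\psi\in\calS$. Then $\ell(\phi)\leq\lambda(\calS)^{|\phi|_\calS}$.

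Following \cite{CMP}, call $\phi$ \emph{noncyclically reducible} if it has a periodic proper free factor but none of rank one. By \cite[Theorem~1]{CMP}, such an element has a periodic proper free factor of volume at most $C^{|\phi|_\calS}$, where
\[
C=12(3n-3)^5\,\lambda(\calS)^{7(3n-3)Q_n},\qquad Q_n=|\GL_n(\BZ/3)|>\tfrac12\,3^{n^2}.
\]
Our bound involves only the first few powers of $\phi$. Put
\[
M(\phi)=\max_{1\leq k\leq 7n-7}\ell(\phi^k).
\]

\begin{theorem}\label{thm:main}
For every $\phi\in\Out(F)$, either
\begin{itemize}
\item[(i)] $\phi$ is fully irreducible, or
\item[(ii)] $\phi$ has a periodic proper free factor $A$ with
\[
\|A\|\ \leq\ 48n^3M(\phi)\ \leq\ 48n^3\,\ell(\phi)^{7n-7}.
\]
\end{itemize}
In case \textup{(ii)}, if $\phi$ has infinite order, then $A$ can be chosen with period at most $n+1$.
\end{theorem}

Thus the rank one alternative can be deleted from \cite[Theorem~1]{CMP}, and the constant there can be taken to be $C=48n^3\lambda(\calS)^{7n-7}$. The bound in terms of $\ell(\phi)$ requires no control of $\phi^{-1}$.

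Our second result limits further improvement, even in the case treated in \cite{CMP}. Let $\rho=(1+\sqrt5)/2$.

\begin{theorem}\label{thm:sharp}
Let $n\geq 6$, $h=\lfloor (n-2)/4\rfloor$ and $r=\lfloor n/2\rfloor$. There are a finite generating set $\calS$ of $\Out(F)$ with $\lambda(\calS)\leq5$ and noncyclically reducible elements $\phi_N,\psi_N$, for $N\geq1$, with the following properties.
\begin{itemize}
\item[(a)] We have $|\phi_N|_\calS\leq N+1$ and $\ell(\phi_N^{\pm1})\leq 5\rho^{N+1}$, and every $\phi_N$--periodic proper free factor has volume at least $\rho^{hN-1}$.
\item[(b)] We have $M(\psi_N)\leq n5^{7n}N^r$, and every $\psi_N$--periodic proper free factor has volume at least $N^{r-1}$.
\end{itemize}
\end{theorem}

Let $e(n)$ be the infimum of the numbers $e$ for which the dichotomy of Theorem~\ref{thm:main} holds with a bound of the form $K_n\ell(\phi)^e$. Theorems~\ref{thm:main} and \ref{thm:sharp}(a) give
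\[
\left\lfloor\frac{n-2}{4}\right\rfloor\ \leq\ e(n)\ \leq\ 7n-7 .
\]
Part (a) also shows that at least $h$ powers are needed in the definition of $M(\phi)$, and that for this generating set any bound $K_nC^{|\phi|_\calS}$ has $C\geq\rho^h\geq\lambda(\calS)^{h/4}$. Part (b) shows that $M(\phi)$ cannot be replaced by $K_nM(\phi)^\alpha$ for any $\alpha<1$ independent of $n$. We do not determine the exact value of $e(n)$, nor the best $C$ for a particular generating set such as Nielsen's.

In place of the intersection numbers used in \cite{CMP}, the proof of Theorem~\ref{thm:main} uses the distance between the convex hulls in $T$ of two subsets of $\bd F$. If the hulls meet, then after $k$ applications of $\phi$ they are at most $2n\ell(\phi^k)$ apart (Section~\ref{sec:trees}). We take the subsets from the top stratum of a relative train track map, whose distance from $T$ we never need to estimate, and we begin counting iterates at the last moment when the hulls meet. Section~\ref{sec:perm} treats a top stratum whose edges are permuted, and Section~\ref{sec:exp} an exponentially growing one. The two theorems are proved in Sections~\ref{sec:main} and \ref{sec:sharp}. First we record the effect on the algorithm of \cite{CMP}.

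\section{List and check algorithm}\label{sec:list}

The algorithm of \cite[Section~3]{CMP} replaces $\phi$ by $\phi^{Q_n}$. It looks for periodic rank one factors by computing train tracks and fixed subgroups, and only then lists and checks the free factors of bounded volume. By Theorem~\ref{thm:main}, the last step suffices for elements of infinite order.

\begin{corollary}\label{cor:list}
An element $\phi\in\Out(F)$ of infinite order is fully irreducible if and only if none of $\phi,\phi^2,\dots,\phi^{n+1}$ fixes the conjugacy class of a proper free factor of volume at most $48n^3M(\phi)$.
\end{corollary}

The kernel of $\Out(F)\to\GL_n(\BZ/3)$ is torsion-free, so $\phi$ has finite order exactly when $\phi^k=1$ for $k$ the order of its image. The list is produced and checked as in \cite{CMP}, by enumerating core graphs and applying Whitehead's algorithm and Stallings folds. This enumeration is slower than the algorithm of \cite{Kap19}; our concern is the size of the certificate.

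\section{Free Factor Systems, Bridges, and Train Tracks}\label{sec:trees}

A \emph{free factor system} is a possibly empty set $\calF=\{[A_1],\dots,[A_p]\}$ of conjugacy classes of nontrivial subgroups, its \emph{components}, such that $A_1*\dots*A_p$ is a free factor of $F$. It is \emph{proper} if it is not $\{[F]\}$. An element $\phi$ is \emph{reducible} if it preserves a nonempty proper free factor system, and \emph{irreducible} otherwise. The components of such a system have period at most $n$.

The system $\calF$ \emph{carries} a subgroup if the subgroup is trivial or conjugate into some $A_i$. We write $\calF\sqsubset\calF'$ if $\calF'$ carries each $A_i$. Set
\[
\cx(\calF)=\sum_i(2\rk A_i-1).
\]
By the Kurosh theorem, $\calF\sqsubset\calF'$ implies $\cx(\calF)\leq\cx(\calF')$, with equality only if $\calF=\calF'$. Any collection of subgroups is carried by a unique smallest free factor system, its \emph{support}; see \cite[Section~2.6]{BFH00}. If $Z$ is a finite graph with a map to the rose $T/F$, the support of $Z$ means the support of the images of the fundamental groups of its components.

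\begin{lemma}\label{lem:support}
Suppose that $Z\to T/F$ sends the edges of $Z$ to edge paths, possibly trivial, of total length $V$. Then every component of the support $\calF$ of $Z$ has volume at most $V$.
\end{lemma}

\begin{proof}
The Stallings cores of the nontrivial image subgroups are obtained from $Z$ by subdividing, collapsing, folding and pruning, so together they have at most $V$ edges. Each maps, edge to edge, into the core of a component of $\calF$. The union of the images is a subgraph of the disjoint union of the cores of $\calF$. This subgraph determines a free factor system $\calF'\sqsubset\calF$ carrying all the image subgroups, so $\calF'=\calF$. No proper subgraph of a core carries its whole fundamental group. Hence the images cover the cores of $\calF$.
\end{proof}

For a subset $P\subset\bd F=\bd T$ with at least two points, let $\hull(P)\subset T$ be the subtree formed by the lines with both ends in $P$. For two such sets put
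\[
d(P,Q)=d_T\bigl(\hull(P),\hull(Q)\bigr).
\]
If $d(P,Q)>0$, the shortest segment joining the hulls is the \emph{bridge} between $P$ and $Q$. An edge of $T$ lies on the bridge exactly when it \emph{separates} $P$ from $Q$, that is, when $P$ lies on one side of it and $Q$ on the other. So $d(P,Q)$ is always the number of separating edges.

\begin{lemma}\label{lem:bridge}
Let $\Psi\in\Aut(F)$ represent $\psi\in\Out(F)$. If $d(P,Q)=0$, then $d(\Psi P,\Psi Q)\leq 2n\,\ell(\psi)$.
\end{lemma}

\begin{proof}
Inner automorphisms preserve $d$, so we may assume that $\Psi$ realizes $L=\ell(\psi)$. It induces an $L$--Lipschitz map $f\from T\to T$. By the bounded cancellation lemma \cite{Coo}, in the form of \cite[Lemma~3.1]{BFH97}, the $f$--image of the line with ends $\xi,\eta$ lies within distance $nL$ of the line with ends $\Psi\xi,\Psi\eta$. If $x\in\hull(P)\cap\hull(Q)$, then $f(x)$ is therefore within $nL$ of both $\hull(\Psi P)$ and $\hull(\Psi Q)$.
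\end{proof}

Let $\Gamma$ be a marked graph without vertices of valence one. Collapsing, in the universal cover $\widetilde\Gamma$, each component of the preimage of a proper subgraph produces a simplicial tree $S$, which we call a \emph{splitting}. The subgraph may be empty. The action of $F$ on $S$ is minimal and has trivial edge stabilizers, and the nontrivial vertex stabilizers form a proper free factor system $\calA$. Through $\widetilde\Gamma$, the ends of $S$ form a subset of $\bd F$.

Let $\Phi\in\Aut(F)$ represent $\phi$. A \emph{train track} for $\Phi$ is a splitting $S$ with a map $g\from S\to S$, induced by a $\Phi$--equivariant map of $\widetilde\Gamma$, such that:
\begin{itemize}
\item $g(ux)=\Phi(u)g(x)$ for all $u\in F$, and $g$ sends vertices to vertices;
\item every iterate of $g$ maps each edge homeomorphically onto an edge path;
\item the transition matrix of $g$ on the $F$--orbits of edges is irreducible.
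\end{itemize}
If $g$ is injective on a ray with end $\xi$, then the image ray has end $\Phi\xi$. The transition matrix is either a permutation matrix or has spectral radius greater than one. In the second case we call the train track \emph{expanding}.

\begin{lemma}\label{lem:tt}
If $\phi$ is reducible, then $\Phi$ has a train track $(S,g)$ for which the action of $F$ on $S$ is not free.
\end{lemma}

\begin{proof}
Every outer automorphism is represented by a relative train track map \cite[Theorem~5.12]{BH92}, which can be chosen so that a given invariant free factor system is realized by an element of the filtration \cite[Lemma~2.6.7]{BFH00}, \cite[Theorem~2.19]{FH11}. Do this for a nonempty proper invariant system, and collapse everything below the top stratum. The top stratum is not a zero stratum, because a homotopy equivalence of $\Gamma$ is onto. So its transition matrix is irreducible. If this is a permutation matrix, the induced map $g$ sends edges to edges. Otherwise, no edge of the top stratum cancels when an iterated image of an edge of that stratum is tightened \cite[Lemma~5.8]{BH92}. In both cases $(S,g)$ is a train track.
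\end{proof}

If $S/F$ has $q$ edges and its vertex groups have ranks $r_x$, then an Euler characteristic count gives
\begin{equation}\label{eq:euler}
n-1=q+\sum_x(r_x-1).
\end{equation}
A vertex of a tree is \emph{natural} if it has valence at least three, and the natural vertices cut the tree into \emph{natural edges}. Vertices of $S$ with nontrivial stabilizer are natural. Suppose that $S$ has $m$ orbits of natural edges and $v=v_0+v_1$ orbits of natural vertices, $v_0$ of them with trivial stabilizer. Then $2m\geq3v_0+v_1$. Applying \eqref{eq:euler} to the natural cell structure, we get $3n-3\geq m+\sum_{r_x>0}(3r_x-2)$ and $m-v\leq n-1$. Hence
\begin{equation}\label{eq:count}
m+\cx(\calA)\leq 3n-3,\qquad 2m-v\leq 4n-4 .
\end{equation}

In Sections~\ref{sec:perm} and \ref{sec:exp} we fix $\phi$ of infinite order and a representative $\Phi$, and we put
\[
D=2nM(\phi).
\]
Let $G\leq\Aut(F)$ be the preimage of $\la\phi\ra$. We identify $F$ with the group of inner automorphisms, so that $G=F\rtimes\la\Phi\ra$, and we say that the elements of $F\Phi^k$ have \emph{degree} $k$. By Lemma~\ref{lem:bridge}, for $s\in G$,
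\begin{equation}\label{eq:key}
d(P,Q)=0\ \text{ and }\ 1\leq\deg s\leq 7n-7\quad\Longrightarrow\quad d(sP,sQ)\leq D .
\end{equation}

\section{Invariant splittings and volume bounds}\label{sec:perm}

In this section $(S,g)$ is a train track for $\Phi$ whose transition matrix is a permutation matrix. We prove:

\begin{proposition}\label{prop:perm}
Under this hypothesis, $\phi$ has a periodic proper free factor of period at most $n$ and volume at most $3nD$.
\end{proposition}

The map $g$ is a bijection on edges, so it is an automorphism of $S$. Letting $\Phi$ act as $g$ extends the action of $F$ to an action of $G$, which is transitive on edges. If some element inverts an edge, we subdivide all edges at their midpoints. The action is then without inversions and is still transitive on edges.

Let $q$ be the number of $F$--orbits of edges. The group $G/F\cong\BZ$ permutes these orbits transitively, and $F$ acts freely on edges. So the stabilizer in $G$ of an edge $e$ is generated by a unique element $s_e$ of degree $q$.

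\begin{lemma}\label{lem:twist}
We have $q\leq2n-2$. Moreover, there are a nontrivial vertex stabilizer $A\leq F$ and elements $s,s'\in G$ of degree $q$ preserving $A$ such that:
\begin{itemize}
\item[(a)] $s'=as$ for some $a\in A$, and $s^k\neq (s')^k$ for all $k\geq1$;
\item[(b)] there are nonempty closed sets $R,R'\subset\bd F$, disjoint from $\bd A$, with $sR=R$ and $s'R'=R'$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $s_e$ and $s_{e'}$ have a common positive power whenever $e$ and $e'$ are adjacent. Since $S$ is connected, the same holds for any two edges. Given $e$, there is then $k\geq1$ with $s_e^k=s_{xe}^k=xs_e^kx^{-1}$ for all $x\in\calX$. This makes $s_e^k$ the identity automorphism, although its degree is nonzero.

So there are edges $e,e'$ at a vertex $w$ such that $s=s_e$ and $s'=s_{e'}$ have no common positive power. Let $A$ be the stabilizer of $w$ in $F$. It is preserved by $s$ and $s'$ and contains $a=s's^{-1}\neq1$. This proves (a).

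By transitivity, every edge has an endpoint with nontrivial stabilizer in $F$. The vertices of $S/F$ with trivial group have valence at least two, so there are at most $q/2$ of them. Now \eqref{eq:euler} gives $n-1\geq q/2$.

For (b), we claim that $s$ fixes a vertex other than $w$ whose stabilizer $B\leq F$ is nontrivial. Let $y$ be the other endpoint of $e$. If $y$ has nontrivial stabilizer, it will do. If not, take an edge $e''\neq e$ at $y$. The element $s_{e''}s^{-1}\in F$ fixes $y$ and so is trivial. Thus $s$ fixes $e''$, and the other endpoint of $e''$ will do.

The finitely generated subgroups $A$ and $B$ intersect trivially, so $R=\bd B$ is disjoint from $\bd A$. It is $s$--invariant. The set $R'$ is found in the same way.
\end{proof}

We will use the following description of $d$. Let $\alpha\subset T$ be a line from $\xi_-$ to $\xi_+$, identified with the real line. Let $P,Q\subset\bd F$ be closed sets with at least two points each, where $\xi_-\in P\setminus Q$ and $\xi_+\in Q\setminus P$. Then $\hull(P)\cap\alpha$ is a ray $(-\infty,x]$ and $\hull(Q)\cap\alpha$ is a ray $[y,\infty)$. Since $T$ is a tree,
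\begin{equation}\label{eq:line}
d(P,Q)=\max\{0,\,y-x\}.
\end{equation}

\begin{lemma}\label{lem:cyclic}
If the group $A$ of Lemma~\ref{lem:twist} is cyclic, then $\|A\|\leq D$.
\end{lemma}

\begin{proof}
If $s$ inverted $a$, then $(s')^2=asas=s^2$. So $s$ commutes with $a$, and both $s$ and $s'$ fix the repelling and attracting ends $\xi_-,\xi_+$ of the axis of $a$. Put $P=R'\cup\{\xi_-\}$ and $Q=R\cup\{\xi_+\}$. Then $s'P=P$ and $(s')^jQ=a^jQ$. Let $l\geq\|A\|$ be the translation length of $a$ in $T$. By \eqref{eq:line},
\[
d\bigl(P,(s')^jQ\bigr)=\max\{0,\,y-x+jl\}.
\]
Take the largest $j$ for which this vanishes. Then $d(P,(s')^{j+2}Q)>l$. As $(s')^2$ has degree $2q\leq4n-4$, this distance is at most $D$ by \eqref{eq:key}.
\end{proof}

Now suppose that $\rk A\geq2$. The images $B$ of $A$ under $G$ are vertex stabilizers of $S$, so their conjugacy classes form a proper free factor system. A natural edge $\ve$ of $T_B$ determines a partition $\{P,Q\}$ of $\bd B$, and its length is $|\ve|=d(P,Q)$. Conversely, a partition $\{P,Q\}$ of $\bd B$ with $d(P,Q)>0$ comes from a unique natural edge of $T_B$, namely the one containing the bridge.

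We identify natural edges with their partitions, and let $\calE$ be the set of natural edges of all the trees $T_B$, $B\in G\cdot A$. It consists of at most $3n-3$ orbits under $F$. The group $G$ acts on partitions, but need not preserve $\calE$. Call $\ve\in\calE$ \emph{stable} if $G\ve\subset\calE$. The next lemma is a version of the argument of \cite[Section~6]{CMP}, where the longest edge of a core is followed under boundedly many iterates.

\begin{lemma}\label{lem:unstable}
If $\ve\in\calE$ is not stable, then $|\ve|\leq D$.
\end{lemma}

\begin{proof}
Suppose that $\Phi^{-j}\ve\in\calE$ for $0\leq j\leq3n-3$. Two of these partitions lie in the same $F$--orbit. So the $F$--orbit of $\ve$ is $\Phi$--periodic, and its whole cycle is represented among them. Then $\ve$ is stable. Hence for an unstable $\ve=\{P,Q\}$ there is $j$ with $1\leq j\leq3n-3$ and $d(\Phi^{-j}P,\Phi^{-j}Q)=0$. Apply \eqref{eq:key}.
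\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:perm}]
The system $\calA$ is $\phi$--invariant, so if $A$ is cyclic we are done by Lemma~\ref{lem:cyclic}. Assume that $\rk A\geq2$.

Call $\ve\in\calE$ \emph{long} if it is stable and some element of $G\ve$ has length greater than $D$. The set of long edges is $G$--invariant. By Lemma~\ref{lem:unstable}, all other elements of $\calE$ have length at most $D$. Let $U_B$ be the tree obtained from $T_B$ by collapsing the natural edges that are not long, with the long edges as its edges.

An oriented edge of $U_B$ corresponds to the subset of $\bd B$ in front of it. Reversal corresponds to complementation, and one oriented edge immediately follows another exactly when its subset is strictly contained in the other's with no such subset in between. So each $\gamma\in G$ induces a $\gamma$--equivariant isomorphism $U_B\to U_{\gamma(B)}$. The nontrivial vertex stabilizers of the trees $U_B$ therefore form a $\phi$--invariant proper free factor system. The core of each component is a subgraph of some $T_B/B$ that contains no long edge, and so has volume at most $(3n-3)D$. It remains to prove that this system is nonempty.

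Suppose instead that $A$ acts freely on $U_A$. Then $U_A$ is locally finite and $\bd U_A=\bd A$. If $s^k$ and $(s')^k$ both restricted to the identity on $A$, then $s^k(s')^{-k}\in F$ would centralize $A$ and be trivial. So one of $s,s'$ has infinite order as an automorphism of $A$. By symmetry we may assume that $s$ does.

If $s$ fixed a point $p\in U_A$, then by local finiteness some positive power $s^k$ would fix $up$ for all $u$ in a basis of $A$. This would give $s^k(u)=u$ for all such $u$. Hence $s$ translates along an axis in $U_A$, from $\xi_-$ to $\xi_+$, say. Let $\ve$ be an edge of this axis, let $Q\subset\bd A$ be the side of $\ve$ containing $\xi_+$, and let $P=R\cup\{\xi_-\}$, so that $sP=P$. Put
\[
\delta(t)=d(\Phi^tP,\Phi^tQ),\qquad t\in\BZ .
\]

Fix $t$. Since $\ve$ is stable, the partitions $\Phi^ts^j\ve$, $j\in\BZ$, are distinct natural edges of $T_{\Phi^t(A)}$. They lie in this order along the line in $T$ from $\Phi^t\xi_-$ to $\Phi^t\xi_+$. Let $y_j$ be the forward endpoint of $\Phi^ts^j\ve$, and let $x$ be the last point of $\hull(\Phi^tP)$ on this line. The automorphisms $\Phi^ts^j$ and $\Phi^{t+jq}$ differ by an inner one, so \eqref{eq:line} gives
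\[
\delta(t+jq)=d(\Phi^tP,\Phi^ts^jQ)=\max\{0,\,y_j-x\}.
\]
This has two consequences. First, $y_j\to\pm\infty$ as $j\to\pm\infty$. Letting $t$ run through the residues modulo $q$, we see that there is a largest $t_0$ with $\delta(t_0)=0$. Second, if $\delta(t-q)>0$, then $\Phi^t\ve\subset[y_{-1},y_0]\subset[x,y_0]$, and so $|\Phi^t\ve|\leq\delta(t)$.

Since $q+3n-3\leq5n-5$, we conclude from \eqref{eq:key} that
\[
|\Phi^t\ve|\leq\delta(t)\leq D\qquad\text{for }t_0+q<t\leq t_0+q+3n-3 .
\]
These $3n-3$ consecutive iterates represent every $F$--orbit in $G\ve$. So $\ve$ is not long, although it is an edge of $U_A$. This contradiction completes the proof.
\end{proof}

\section{Expanding train tracks and volume bounds}\label{sec:exp}

In this section $(S,g)$ is an expanding train track for $\Phi$, and $m$, $v$ and $\calA$ are as in \eqref{eq:count}. We prove:

\begin{proposition}\label{prop:exp}
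Under this hypothesis, one of the following holds.
\begin{itemize}
\item[(a)] There is a nonempty proper $\phi$--invariant free factor system whose components have volume at most $6nD$.
\item[(b)] The action of $F$ on $S$ is free, and there is $j\in\BZ$ such that $\|\la\Phi^j(c)\ra\|\leq24n^2D$ whenever $c\neq1$ is represented by a loop in $S/F$ that crosses each edge at most twice.
\end{itemize}
\end{proposition}

The proof uses iterated images of an edge and the Whitehead graphs of the turns they take. These tools, and the reduction obtained from a disconnected Whitehead graph, come from Bestvina, Feighn and Handel \cite{BFH97,BFH00}; see also \cite{Kap14}. What we add is control of their size in $T$.

A path in $S$ is \emph{legal} if every iterate of $g$ is injective on it. This is a local condition, since $S$ is a tree, and it is preserved by $g$ and by $F$. For each edge $e$, the number of translates of $e$ crossed by $g^k(e)$ is unbounded in $k$. So some $g^k(e)$ crosses a translate $ue$ that is neither its first nor its last edge. The paths $(u^{-1}g^k)^i(e)$ are then nested, and their union is a legal line through $e$. In particular, natural edges are legal.

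For a finite legal edge path $\gamma$, let $\hg(\gamma)$ be the union of the natural edges that share an edge with $g(\gamma)$. It is again a legal path, and we orient it as $g(\gamma)$ is oriented. For an oriented natural edge $e$, with reverse $\bar e$, let $P(e)\subset\bd F$ be the set of ends of the legal rays that begin with $e$.

\begin{lemma}\label{lem:nest}
Each set $P(e)$ has at least two points. If the path $\hg^k(e)$ crosses the oriented natural edge $e'$, then
\[
\Phi^kP(e)\subset P(e')\quad\text{and}\quad\Phi^kP(\bar e)\subset P(\bar e').
\]
\end{lemma}

\begin{proof}
Some legal path crosses three translates of $e$, and two of them point the same way along it. So there is a legal path that begins with $e$ and ends with $ue$, for some $u\neq1$. The axis of $u$ is then legal and contains $e$. We may replace $u$ by a root and assume that it is not a proper power. The image of this axis under $g^k$ is the axis of $\Phi^k(u)$, and it is legal. For infinitely many $k$ it crosses a translate of $e$. If $P(e)$ were a single point, then for these $k$ a conjugate of $\Phi^k(u)$ would share an end with $u$, and so would equal $u^{\pm1}$. But the translation length of $\Phi^k(u)$ in $S$ tends to infinity.

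A legal ray beginning with $e$ or $\bar e$ extends to a legal line. The image of that line under $g$ is a legal line containing $g(e)$, and therefore $\hg(e)$. This gives the inclusions for $k=1$, and the general case follows by induction.
\end{proof}

Define the \emph{width} of a natural edge $e$ at time $j\in\BZ$ by
\[
\omega_j(e)=d\bigl(\Phi^jP(\bar e),\Phi^jP(e)\bigr).
\]
It depends only on $j$ and the $F$--orbit of the unoriented edge.

\begin{lemma}\label{lem:width}
For every natural edge $e$, we have $\omega_j(e)>0$ for all large $j$, and $\omega_j(e)=0$ for some $j$.
\end{lemma}

\begin{proof}
For $j\geq0$, every edge of $g^j(e)$ separates $\Phi^jP(\bar e)$ from $\Phi^jP(e)$ in $S$, and so does the corresponding edge of $\widetilde\Gamma$. Hence the distance between the hulls of these sets in $\widetilde\Gamma$ tends to infinity. An equivariant quasi-isometry $T\to\widetilde\Gamma$ carries each line uniformly close to the line with the same ends. So $\omega_j(e)\to\infty$.

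Let $K$ be the sum of $\omega_0$ over the orbits of natural edges. Since $F$ acts freely on the edges of $T$, a given edge of $T$ separates $P(\bar e')$ from $P(e')$ for at most $K$ unoriented natural edges $e'$. Choose $k$ so that $\hg^k(e)$ crosses more than $K$ translates of $e$. Translating back, we find more than $K$ natural edges $e'$ that can be oriented so that $\hg^k(e')$ crosses $e$. For each of them, $P(e')\subset\Phi^{-k}P(e)$ and $P(\bar e')\subset\Phi^{-k}P(\bar e)$ by Lemma~\ref{lem:nest}. Therefore no edge of $T$ separates $\Phi^{-k}P(\bar e)$ from $\Phi^{-k}P(e)$, and $\omega_{-k}(e)=0$.
\end{proof}

Let $j-1$ be the last time at which some width vanishes. Replace the action of $F$ on $S$ by its precomposition with $\Phi^{-j}$. The pair $(S,g)$ is still a train track for $\Phi$, and each set $P(e)$ is replaced by $\Phi^jP(e)$. A loop in $S/F$ that represented $c$ now represents $\Phi^j(c)$; this accounts for the integer $j$ in Proposition~\ref{prop:exp}(b). After this change there is a natural edge $e_0$ such that
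\begin{equation}\label{eq:normal}
\omega_{-1}(e_0)=0,\qquad\text{while}\qquad\omega_0(e)>0\ \text{ for all }e .
\end{equation}

For each unoriented natural edge $e$, choose a vertex $\mu(e)$ of $T$ on the bridge between $P(\bar e)$ and $P(e)$. Make these choices $F$--equivariantly. A \emph{tile of level $i$} is a translate of the path $\hg^i(e_0)$.

\begin{lemma}\label{lem:tile}
If $e$ and $e'$ are natural edges in one tile of level $i\leq7n-8$, then $d_T(\mu(e),\mu(e'))\leq D$.
\end{lemma}

\begin{proof}
We may assume that the tile is $\hg^i(e_0)$. By Lemma~\ref{lem:nest}, the bridges belonging to $e$ and $e'$ both lie in the bridge between $\Phi^iP(\bar e_0)$ and $\Phi^iP(e_0)$. The length of the latter is at most $D$, by \eqref{eq:normal} and by \eqref{eq:key} applied to $\Phi^{i+1}$.
\end{proof}

Define the \emph{Whitehead graph} $W_k$ as follows. Its vertices are the oriented natural edges of $S$. Two of them, $e$ and $e'$, are joined by an edge if they have the same initial vertex and the turn $\{e,e'\}$ is taken by a tile of level at most $k$. Each component of $W_k$ thus sits at one natural vertex of $S$. The group $F$ acts freely on $W_k$, and $W_k/F$ is a finite graph with $2m$ vertices. Let $\calF_k$ be the support of the stabilizers of the components of $W_k$. Then $\calF_k\sqsubset\calF_{k+1}\sqsubset\calA$.

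\begin{lemma}\label{lem:stabilize}
There is $k\leq7n-8$ for which one of the following holds.
\begin{itemize}
\item[(a)] The system $\calF_k$ is nonempty and $\phi$--invariant.
\item[(b)] The components of $W_k$ have trivial stabilizers, and for every $i\geq k$ the components of $W_i$ have the same vertex sets as those of $W_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Form a directed graph on the $m$ orbits of natural edges, with an arrow from the orbit of $e$ to each orbit crossed by $\hg(e)$. It is strongly connected, by irreducibility. So every natural edge lies in a tile of level at most $m-1$.

If $e$ is an oriented natural edge whose initial vertex is sent by $g$ to a natural vertex, let $g_*(e)$ be the first natural edge of $\hg(e)$. Let $\tau$ be a tile. A natural vertex in the interior of $\hg(\tau)$ lies in the interior of $g(\tau)$. It is either interior to $g(e)$ for a natural edge $e$ of $\tau$, or the image of an interior natural vertex of $\tau$. Hence, for $k\geq m-1$, the edges of $W_{k+1}$ are exactly:
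\begin{itemize}
\item the turns at natural vertices taken by the paths $\hg(e)$, as $e$ runs over all natural edges;
\item the turns $\{g_*(e),g_*(e')\}$, where $\{e,e'\}$ is an edge of $W_k$ at a vertex whose image is natural.
\end{itemize}

We draw two conclusions for $k\geq m-1$. First, if $W_k$ and $W_{k+1}$ define the same partition of the vertex set, then so do $W_{k+1}$ and $W_{k+2}$. Indeed, an edge of $W_{k+2}$ of the first kind already lies in $W_{k+1}$. One of the second kind is the image of an edge of $W_{k+1}$. The ends of that edge are joined by a path in $W_k$, and $g_*$ carries this path into $W_{k+1}$.

Second, $\phi(\calF_k)\sqsubset\calF_{k+1}$. Indeed, suppose that a component of $W_k$ at a vertex $x$ has stabilizer $H\neq1$. Then $\Phi(H)$ fixes $g(x)$, which is therefore natural. So $g_*$ maps the component into a component of $W_{k+1}$, and $\Phi(H)$ preserves the latter.

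Let $c_k$ be the number of components of $W_k/F$. It is nonincreasing in $k$ and lies between $v$ and $2m$. Likewise $\cx(\calF_k)$ is nondecreasing and lies between $0$ and $\cx(\calA)$. So there is $k$ with $c_k=c_{k+1}$, $\calF_k=\calF_{k+1}$ and
\[
m-1\ \leq\ k\ \leq\ (m-1)+\cx(\calA)+(2m-v)\ \leq\ 7n-8,
\]
where the last inequality is \eqref{eq:count}.

If $\calF_k$ is nonempty, then $\phi(\calF_k)\sqsubset\calF_k$. Both systems have the same complexity, so they are equal and (a) holds. If $\calF_k$ is empty, then the components of $W_{k+1}$ have trivial stabilizers. Two components of $W_k$ inside one component of $W_{k+1}$ lie in the same $F$--orbit, because $c_k=c_{k+1}$, and so they coincide. Thus $W_k$ and $W_{k+1}$ define the same partition, and (b) follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Take $k$ from Lemma~\ref{lem:stabilize}. By Lemma~\ref{lem:tile}, $\mu$ extends to an equivariant map $W_k\to T$ that sends each edge to a path of length at most $D$. Under the quotient map $W_k/F\to T/F$, the images of the fundamental groups of the components are, up to conjugacy, the stabilizers of the components of $W_k$. So the support of $W_k/F$ is $\calF_k$.

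\medskip
\noindent\textbf{Case (a) of Lemma~\ref{lem:stabilize}.} The system $\calF_k$ is proper because $\calF_k\sqsubset\calA$. We find a subgraph $Z\subset W_k/F$ with few edges and the same support. Begin with a maximal forest. In each component of $W_k/F$ whose image group is nontrivial, add one edge that closes up a loop with nontrivial image. So far $Z$ has at most $2m$ edges.

Suppose that no single further edge enlarges the support of $Z$. Each nontrivial image group of $Z$ lies in a unique conjugate of a component of the support, because distinct such conjugates intersect trivially. That conjugate then contains the image of the loop closed up by each further edge in the same component of $W_k/F$. So the support of $Z$ is $\calF_k$.

Thus we can reach $\calF_k$ by adding edges one at a time, each of which increases the complexity of the support. In the end $Z$ has at most $2m+\cx(\calA)\leq6n$ edges. Lemma~\ref{lem:support} gives conclusion (a).

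\medskip
\noindent\textbf{Case (b) of Lemma~\ref{lem:stabilize}.} Cut $S$ open at its natural vertices according to $W_k$. That is, let $Y$ be the graph whose edges are the natural edges of $S$ and whose vertices are the components of $W_k$, an oriented edge starting at the component that contains it. The group $F$ acts freely on $Y$. The map $Y\to S$ is locally injective, so it embeds each component of $Y$.

Adjoin to $Y$ the natural vertices of $S$, and join each vertex of $Y$ by a new edge to the vertex of $S$ at which it sits. The result is a tree. Collapsing the components of $Y$ in it gives an $F$--tree with trivial edge stabilizers. Hence the nontrivial stabilizers of the components of $Y$ form a free factor system $\calB$.

Every tile, of any level, lies in a single component of $Y$. A long tile crosses two edges in the same orbit, so $\calB$ is nonempty. For each natural edge $e$ the path $\hg(e)$ lies in a tile, and for each edge $\{e,e'\}$ of $W_k$ the union $\hg(e)\cup\hg(e')$ lies in a tile. So $\hg$ sends the edges of one component of $Y$ into one component of $Y$. Therefore $\phi(\calB)\sqsubset\calB$, and $\calB$ is $\phi$--invariant.

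Choose a maximal forest in $W_k/F$. It has at most $2m-v\leq4n$ edges. As the components of $W_k$ have trivial stabilizers, its preimage consists of one spanning tree in each of them. Form $Y'$ from this preimage by adding an edge joining the vertices $e$ and $\bar e$ for each natural edge $e$. Collapsing the spanning trees turns $Y'$ into $Y$. The map to $T$ extends over $Y'$ by sending each added edge to the point $\mu(e)$. The support of $Y'/F$ is $\calB$, so by Lemma~\ref{lem:support} the components of $\calB$ have volume at most $4nD$. If $\calB$ is proper, conclusion (a) holds.

Otherwise $F$ preserves a component of $Y$. By minimality this component maps onto $S$, so $Y=S$ and $F$ acts freely on $S$. Consider an essential loop in $S/F$ that crosses each edge at most twice. After tightening, it is a concatenation of at most $2m\leq6n$ natural edges. Lift it to $Y'/F$ by inserting an embedded path in the forest at each natural vertex. Each inserted path has at most $4n$ edges. The image of the lift in $T/F$ therefore has length at most $6n\cdot4n\cdot D$, which is conclusion (b).
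\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For elements that are irreducible but not fully irreducible we use the following known description. An irreducible outer automorphism with no nontrivial periodic conjugacy class is fully irreducible, by Dowdall, Kapovich and Leininger \cite[Appendix~B]{DKL}. Given this, the statement combines Theorem~2.3 and Propositions~A.1 and A.3 of Mutanguha \cite{Mut}, which extend work of Bestvina and Handel \cite{BH92}.

\begin{theorem}[\cite{BH92,DKL,Mut}]\label{thm:surface}
Let $\phi\in\Out(F)$ be irreducible and of infinite order, but not fully irreducible. Then $\phi$ is induced by a pseudo-Anosov homeomorphism of a compact surface with at least two boundary components, which are permuted transitively. Moreover, $\phi$ has an irreducible train track representative $\Gamma\to\Gamma$ with an orbit of loops, representing nontrivial periodic conjugacy classes, that together cover each edge of $\Gamma$ twice.
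\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\phi$ is not fully irreducible. If $\phi$ has finite order, then any element of $\calX$ generates a periodic proper free factor of volume one. So assume that $\phi$ has infinite order.

If $\phi$ is reducible, take the train track given by Lemma~\ref{lem:tt}. The action on it is not free, which excludes conclusion (b) of Proposition~\ref{prop:exp}. So Proposition~\ref{prop:perm} or Proposition~\ref{prop:exp}(a) provides a periodic proper free factor of period at most $n$ and volume at most $6nD=12n^2M(\phi)$.

If $\phi$ is irreducible, apply Theorem~\ref{thm:surface}. Every nontrivial periodic conjugacy class of a pseudo-Anosov homeomorphism is a power of a boundary class. So some boundary class $[c]$ is represented by a loop that crosses each edge of $\Gamma$ at most twice. The surface has at least two and at most $n+1$ boundary components. Hence each $\la\Phi^j(c)\ra$ is a rank one free factor of period at most $n+1$.

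The train track on $\widetilde\Gamma$ is expanding, because $\phi$ has infinite order. Conclusion (a) of Proposition~\ref{prop:exp} is excluded by irreducibility. So for some $j$,
\[
\|\la\Phi^j(c)\ra\|\leq24n^2D=48n^3M(\phi).
\]
Finally, $M(\phi)\leq\ell(\phi)^{7n-7}$ by submultiplicativity.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

All of our examples are conjugates of one automorphism, whose periodic free factors can be recognized in homology. Let $r=\lfloor n/2\rfloor\geq3$ and $r'=n-r$, and write $\calX=\{a_1,\dots,a_r,b_1,\dots,b_{r'}\}$. Define $\Phi_0\in\Aut(F)$ by
\begin{align*}
a_i&\mapsto a_{i+1}\quad(i<r), & a_r&\mapsto a_1a_r^3,\\
b_i&\mapsto b_{i+1}\quad(i<r'), & b_{r'}&\mapsto b_1b_{r'}^4 .
\end{align*}
Both $\Phi_0$ and $\Phi_0^{-1}$ send basis elements to words of length at most $5$. Let $V_a,V_b\subset H_1(F;\BQ)$ be the spans of the $a_i$ and of the $b_i$.

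\begin{lemma}\label{lem:homology}
For every $\Theta\in\Aut(F)$, the outer class of $\Theta\Phi_0\Theta^{-1}$ is noncyclically reducible. Suppose further that $\calY_a,\calY_b\subset\calX$ satisfy the following conditions.
\begin{itemize}
\item The set $\calY_a$ contains exactly one of the $a_i$, say $a$, and $\calY_b$ contains exactly one of the $b_i$, say $b$.
\item For $\calY=\calY_a$ and $\calY=\calY_b$, the automorphism $\Theta$ preserves $\la\calY\ra$ and $\la\calX\setminus\calY\ra$.
\item The words $\Theta(a)$ and $\Theta(b)$ are positive.
\end{itemize}
Then every periodic proper free factor $A$ of this outer class satisfies
\[
\|A\|\geq\min\{|\Theta(a)|_\calX,\,|\Theta(b)|_\calX\}.
\]
\end{lemma}

\begin{proof}
The characteristic polynomials of $\Phi_0$ on $V_a$ and $V_b$ are $x^r-3x^{r-1}-1$ and $x^{r'}-4x^{r'-1}-1$. By Rouch\'e's theorem, each has all but one of its roots in the open unit disk. The remaining roots lie in $(3,4)$ and $(4,5)$ respectively. For $k\geq1$, the characteristic polynomials of $\Phi_0^k$ on $V_a$ and $V_b$ are therefore distinct. They are also irreducible, since a nonconstant monic integer factor with all roots in the open unit disk would have constant term zero. So $V_a$ and $V_b$ are the only nonzero proper rational subspaces invariant under $\Phi_0^k$.

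It follows that $H_1(A;\BQ)$ is $\Theta_*V_a$ or $\Theta_*V_b$. In particular $\rk A\geq3$. Since $\Theta(\la a_1,\dots,a_r\ra)$ is invariant, the first assertion holds.

Suppose that $H_1(A;\BQ)=\Theta_*V_a$; the other case is the same. The coordinate projection to $\BQ^{\calY_a}$ maps this subspace onto the line spanned by the primitive integer vector $\Theta_*a$. The homology of the core $T_A/A$ is spanned by embedded circles, so one of them projects to a nonzero integer multiple of $\Theta_*a$. Its length is at least the $\ell^1$--norm of $\Theta_*a$, which equals $|\Theta(a)|_\calX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) For $1\leq i\leq r$, let $\theta_i$ send $a_i\mapsto a_ib_i$ and $b_i\mapsto a_i$ and fix the other basis elements. These automorphisms commute. For $j\geq0$, the words $\theta_i^j(a_i)$ and $\theta_i^j(b_i)$ are positive, and their lengths are Fibonacci numbers between $\rho^{j-1}$ and $\rho^{j+1}$. The inverse $\theta_i^{-1}$ sends $a_i\mapsto b_i$ and $b_i\mapsto b_i^{-1}a_i$, so the same upper bound holds for $\theta_i^{-j}$.

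Put $h_i=\min\{i-1,\,r-i\}$. Then $h_1=h_r=0$, consecutive values differ by at most one, and the largest value is $\lfloor(r-1)/2\rfloor=h$. Set
\[
\Theta=\prod_{i=1}^{r}\theta_i^{Nh_i},\qquad \Xi=\prod_{i=1}^{r-1}\theta_i^{h_{i+1}-h_i},
\]
and let $\phi_N$ be the outer class of $\Theta\Phi_0\Theta^{-1}$. We claim that
\[
\Theta\Phi_0\Theta^{-1}=\Phi_0\,\Xi^N .
\]
For $i<r$, the map $\Phi_0$ carries $\la a_i,b_i\ra$ to $\la a_{i+1},b_{i+1}\ra$ and intertwines $\theta_i$ with $\theta_{i+1}$. This gives the claim on $\la a_i,b_i\ra$. The remaining basis elements are fixed by $\Theta$ and $\Xi$, and their $\Phi_0$--images are fixed by $\Theta$, because $h_1=h_r=0$. So the claim holds for them too.

Let $\calS$ consist of the Nielsen generators and the outer classes of $\Phi_0$ and $\Xi$. Then $\lambda(\calS)\leq5$, and the claim gives $|\phi_N|_\calS\leq N+1$ and $\ell(\phi_N^{\pm1})\leq5\rho^{N+1}$. Choose $i$ with $h_i=h$ and apply Lemma~\ref{lem:homology} with $\calY_a=\calY_b=\{a_i,b_i\}$. Every $\phi_N$--periodic proper free factor has volume at least $\rho^{hN-1}$.

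\medskip
(b) Take the disjoint ordered sets $\calY_a=(a_1,b_2,\dots,b_r)$ and $\calY_b=(b_1,a_2,\dots,a_r)$. Writing either of them as $(y_1,\dots,y_r)$, define $\Theta$ by
\[
\Theta^{-1}(y_i)=y_iy_{i+1}^{-N}\qquad(i<r),
\]
with all other basis elements fixed. Then $\Theta(y_i)=y_i\Theta(y_{i+1})^N$ is a positive word of length $1+N+\dots+N^{r-i}$. Let $\psi_N$ be the outer class of $\Theta\Phi_0\Theta^{-1}$. By Lemma~\ref{lem:homology}, every $\psi_N$--periodic proper free factor has volume at least $N^{r-1}$. On the other hand,
\[
\ell(\psi_N^k)\leq rN^{r-1}\cdot5^k\cdot(N+1)\leq n5^kN^r
\]
for all $k\geq1$. So $M(\psi_N)\leq n5^{7n}N^r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFH97} M.~Bestvina, M.~Feighn and M.~Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. \textbf{7} (1997), 215--244.

\bibitem{BFH00} M.~Bestvina, M.~Feighn and M.~Handel, \emph{The Tits alternative for $\Out(F_n)$. I. Dynamics of exponentially-growing automorphisms}, Ann. of Math. (2) \textbf{151} (2000), 517--623.

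\bibitem{BH92} M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. (2) \textbf{135} (1992), 1--51.

\bibitem{CMP} M.~Clay, J.~Mangahas and A.~Pettet, \emph{An algorithm to detect full irreducibility by bounding the volume of periodic free factors}, Michigan Math. J. \textbf{64} (2015), 279--292; arXiv:1402.7342.

\bibitem{Coo} D.~Cooper, \emph{Automorphisms of free groups have finitely generated fixed point sets}, J. Algebra \textbf{111} (1987), 453--456.

\bibitem{DKL} S.~Dowdall, I.~Kapovich and C.~J. Leininger, \emph{Dynamics on free-by-cyclic groups}, Geom. Topol. \textbf{19} (2015), 2801--2899.

\bibitem{FH11} M.~Feighn and M.~Handel, \emph{The recognition theorem for $\Out(F_n)$}, Groups Geom. Dyn. \textbf{5} (2011), 39--106.

\bibitem{FH18} M.~Feighn and M.~Handel, \emph{Algorithmic constructions of relative train track maps and CTs}, Groups Geom. Dyn. \textbf{12} (2018), 1159--1238.

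\bibitem{FM} S.~Francaviglia and A.~Martino, \emph{Displacements of automorphisms of free groups II: Connectivity of level sets and decision problems}, arXiv:1807.02782.

\bibitem{Kap14} I.~Kapovich, \emph{Algorithmic detectability of iwip automorphisms}, Bull. Lond. Math. Soc. \textbf{46} (2014), 279--290.

\bibitem{Kap19} I.~Kapovich, \emph{Detecting fully irreducible automorphisms: a polynomial time algorithm}, with an appendix by M.~C. Bell, Exp. Math. \textbf{28} (2019), 24--38; arXiv:1609.03820.

\bibitem{KM} T.~Koberda and J.~Mangahas, \emph{An effective algebraic detection of the Nielsen--Thurston classification of mapping classes}, J. Topol. Anal. \textbf{7} (2015), 1--21.

\bibitem{Mut} J.~P. Mutanguha, \emph{Irreducibility of a free group endomorphism is a mapping torus invariant}, Comment. Math. Helv. \textbf{96} (2021), 47--63. Numbering as in arXiv:1910.04285.

\bibitem{Sta} J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

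\end{thebibliography}

\end{document}
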